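\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\TP}{\mathcal{T}_P}
\newcommand{\eps}{\varepsilon}
\newcommand{\smin}{\sigma_{\min}}
\newcommand{\nr}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{\Large\bfseries Inference in Panel Data Models with Interactive Fixed Effects under Arbitrary Predetermined Attrition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The limit theory for interactive fixed effects regressions in unbalanced panels requires missingness to be unrelated to the idiosyncratic errors. We let it depend, in an unknown and unrestricted way, on all past outcomes, the regressors, the factors, and the loadings. For regressors with high-rank variation, we construct an estimator that is $\sqrt{NT}$-consistent and asymptotically normal with mean zero whenever $T^{\epsilon}\le N\le T^{2-\epsilon}$. In standard designs, it has the variance that least squares attains under random attrition. The exponent two is sharp: slopes that differ by order $T^{-3/2}$ can be observationally equivalent. For trending low-rank regressors, the gap is of order $T^{-1/2}$.
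\end{abstract}

\section{Introduction}

Units often leave a panel because of what happened to them. Firms exit after a run of losses, and households stop answering a survey after a fall in income (see Hausman and Wise 1979 for an early treatment). The same panels typically contain common shocks that affect units differently. Interactive fixed effects (IFE) models describe these shocks by a factor structure $\lambda_i'f_t$ (Holtz-Eakin, Newey, and Rosen 1988; Pesaran 2006; Bai 2009). Their inference theory does not cover attrition of this kind.

For balanced panels, Bai (2009) and Moon and Weidner (2015, 2017) derive the distribution of the least squares estimator. Bai, Liao, and Yang (2015) study its computation with missing data. Czarnowske and Stammann (2020) give a limit distribution for unbalanced panels in which $N/T$ converges to a positive constant, the number of factors is known, and attrition is deterministic or conditionally random. Su, Wang, and Wang (2026) treat selection on regressors, factors, and loadings, as well as block and staggered patterns. As Czarnowske and Stammann (2026) point out, neither of these two papers lets selection respond to past outcomes. Their 2026 paper does, but for additive effects, with $N$ proportional to $T$, a response process that is mixing and independent across units, response probabilities bounded away from zero, and a well-connected design.

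We make three contributions. First, we obtain centered normal inference in the IFE model when attrition is only known to be predetermined. Exit may be permanent, may be triggered by the whole history of shocks, and may be coordinated across units. We need no lower bound on observation probabilities, no mixing of the selection process, and no overlap or connectivity condition. The result holds for $T^{\epsilon}\le N\le T^{2-\epsilon}$, and no bias term has to be estimated. Second, we estimate the number of factors consistently in the same setting. Third, we show that the exponent two cannot be raised, that low-rank regressors cannot be allowed in general, and that our variance cannot be lowered in a Gaussian benchmark design. In particular, the $\sqrt{NT}$ rate of Czarnowske and Stammann (2020), which also covers low-rank regressors, does not extend to predetermined attrition for any estimator.

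Our estimator is not least squares, and our assumptions do not nest those of the earlier papers. We require moments of all orders and a general position condition on the factors, and we use only the high-rank variation of the regressors.

The construction draws on several earlier ideas. Weights with a small spectral norm are used by Armstrong, Weidner, and Zeleneev (2025) for strictly exogenous regressors in balanced panels. Predictable weights that remove the bias from adaptive sampling are due to Deshpande et al.\ (2018); related devices are forward orthogonal deviations (Arellano and Bover 1995) and self-balancing walks (Alweiss, Liu, and Sawhney 2021). We estimate ratios of loadings by instrumental variables, in the spirit of Holtz-Eakin, Newey, and Rosen (1988). Our division of the panel into balanced pieces is a classical decomposition of bipartite graphs (Chung, Erd\H{o}s, and Spencer 1983). Duan, Li, and Xia (2024) study inference in low-rank models under adaptive sampling, where the researcher designs the sampling rule.

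Section 2 presents the model, the main theorem, and the estimator. Section 3 deals with the number of factors, Section 4 gives the lower bounds, and Section 5 concludes. All proofs are in the Appendix.

We write $\nr{\cdot}$, $\nr{\cdot}_2$, and $\nr{\cdot}_*$ for the Frobenius, spectral, and nuclear norms, $\ip{\cdot,\cdot}$ for the entrywise inner product, and $\smin$ for the smallest singular value. The letter $C$ denotes a generic constant, and wpa1 means with probability approaching one. We write $A\preceq a$ if $A=O_P(T^{\epsilon}a)$ for every $\epsilon>0$.

\section{Estimation and Inference}

\subsection{Model and Asymptotic Distribution}

The model is
\begin{equation}
y_{it}=x_{it}'\beta+\lambda_i'f_t+e_{it},\qquad i\le N,\quad t\le T,
\end{equation}
with $K$ regressors and $R\ge1$ factors, both numbers being fixed. We observe the indicators $\delta_{it}\in\{0,1\}$, and we observe $(y_{it},x_{it})$ when $\delta_{it}=1$. The data generating process, including $\beta$, may change with $(N,T)$. For a fixed $\gamma\in(0,1/8]$, we let $T\to\infty$ with
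\begin{equation}\label{range}
T^{8\gamma}\le N\le T^{2-8\gamma}.
\end{equation}
The tuning parameters are
\begin{equation}
\ell=\Big\lceil \frac{T^{1-2\gamma}}{\sqrt N}\Big\rceil,\quad
\eta=\frac{T^{-\gamma}}{\ell},\quad
q=\lceil\log\log T\rceil,\quad
\eps=e^{-\sqrt{\log T}},\quad
\nu=\frac{\sqrt{\min(N,T)}}{NT}.
\end{equation}

\begin{assumption}[Predetermined Attrition]\label{a1}
There is a filtration $(\F_t)_{t\ge0}$ with the following properties. i) All loadings and factors are $\F_0$-measurable. ii) $\delta_{it}$ and $x_{it}$ are $\F_{t-1}$-measurable, and $e_{it}$ is $\F_t$-measurable. iii) Given $\F_{t-1}$, the errors $e_{1t},\dots,e_{Nt}$ are independent with mean zero and variances $\sigma_{it}^2$, and $\E[|e_{it}|^p\mid\F_{t-1}]\le C_p$ for every $p$.
\end{assumption}

Divide the periods into consecutive \emph{windows} of length $\ell$; the last one may be shorter. A window is \emph{regular} if it has length $\ell$ and $\smin(\sum_{t\in S}f_tf_t')\ge\eps\ell$ for every subset $S$ of at least $\ell/\log T$ of its periods.

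\begin{assumption}[Factor Structure]\label{a2}
i) $\nr{\lambda_i}$ and $\nr{f_t}$ are uniformly bounded. ii) For every sequence $c_T\to0$, the periods with $\smin(N^{-1}\sum_i\delta_{it}\lambda_i\lambda_i')<c_T$ contain $o_P(NT)$ observations. iii) The share of irregular windows is $o_P(1)$.
\end{assumption}

\begin{assumption}[Regressors]\label{a3}
$x_{it}=m_{it}+v_{it}$, where both parts are $\F_{t-1}$-measurable, and $\E\,\delta_{it}(\nr{x_{it}}^p+\nr{v_{it}}^p)\le C_p$ for every $p$. i) For each $k\le K$, the $N\times T$ matrices $M_k=(m_{it,k})$ and $V_k=(\delta_{it}v_{it,k})$ satisfy $\nr{M_k}_*\preceq\sqrt{NT}$ and $\nr{V_k}_2\preceq\sqrt{N+T}$. ii) For nonrandom positive definite matrices $W$ and $\Omega$,
\[
\frac1{NT}\sum_{i,t}\delta_{it}v_{it}v_{it}'\xrightarrow{P}W,\qquad
\frac1{NT}\sum_{i,t}\delta_{it}\sigma_{it}^2v_{it}v_{it}'\xrightarrow{P}\Omega .
\]
\end{assumption}

\begin{theorem}\label{main}
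Under \eqref{range} and Assumptions \ref{a1}--\ref{a3}, the output of Algorithm \ref{alg3} below satisfies
\[
\sqrt{NT}\,(\tilde\beta-\beta)=W^{-1}\frac1{\sqrt{NT}}\sum_{i,t}\delta_{it}v_{it}e_{it}+o_P(1)\xrightarrow{d}\mathcal N(0,W^{-1}\Omega W^{-1}),
\]
as well as $\widehat W\xrightarrow{P}W$ and $\widehat\Omega\xrightarrow{P}\Omega$.
\end{theorem}

\begin{remark}[Assumptions]
Proposition \ref{suff} in the Appendix proves the sufficient conditions mentioned here.
\begin{itemize}
\item Assumption \ref{a1} rules out selection on current or future errors and leaves the selection rule otherwise free. Patterns that are deterministic, or independent of the regressor and error processes given the factor structure, are covered by including them in $\F_0$.
\item Assumption \ref{a2} makes the factors strong in the observed part of the panel. It holds \emph{for every missing data pattern} if the loadings are iid, the factors are mixing, and neither concentrates near a hyperplane through the origin. Additive effects are allowed. Unit-specific linear trends alongside unit effects are not, because they are nearly collinear within a window.
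\item Assumption \ref{a3} splits the regressors into an approximately low-rank part and an idiosyncratic part. For a stable dynamic model, part i) holds under any exogenous nonresponse combined with entry and exit at arbitrary predetermined dates. Part ii) requires that a nonvanishing share of the panel be observed. Individual units and periods may have arbitrarily few observations.
\end{itemize}
\end{remark}

\begin{remark}[Comparison with least squares]
Suppose that attrition is conditionally random and that the mean of each regressor, given the factor structure, has the form $\lambda_i'a_t+f_t'c_i$. The stationary AR(1) model is an example. Then $v_{it}$ can be taken to be the population residual $\ddot x^{\lambda f}_{it}$ of Czarnowske and Stammann (2020), and $W$ and $\Omega$ are the matrices in their limit distribution. Protection against outcome-dependent attrition then has no first-order cost. If the regressors contain further low-rank components, least squares uses them and we do not. Section 4 shows that this loss is unavoidable in general.
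\end{remark}

\subsection{Estimation Algorithm}

Set $x_{it}$ and $y_{it}$ to zero in unobserved cells. For instruments $z_{it}\in\mathbb R^K$ that vanish in those cells, define
\[
\beta(Z)=\Big(\sum_{i,t}z_{it}x_{it}'\Big)^{-1}\sum_{i,t}z_{it}y_{it}.
\]
We want $z_{it}$ to be close to $\delta_{it}v_{it}$, to be determined before $e_{it}$, and to be almost exactly orthogonal to the factor structure. Residualizing over a unit's whole spell does not achieve this, because the length of the spell depends on the errors. We therefore build the instruments forward in time. The first algorithm removes the low-rank part of each regressor.

\begin{algorithm}[Recursive residualization]\label{alg1}
For each $k$, let $x_t=(x_{1t,k},\dots,x_{Nt,k})'$ and $D_t=\operatorname{diag}(\delta_{1t},\dots,\delta_{Nt})$. Initialize $G_0=0$.
\begin{description}
\item[Step 1.] For $t=1,\dots,T$, set $\dot x_t=(I_N+\nu D_tG_{t-1}D_t)^{-1}x_t$ and $G_t=G_{t-1}+\dot x_t\dot x_t'$.
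\item[Step 2.] Set $\dot X_k=(\dot x_1,\dots,\dot x_T)$. Obtain $\bar X_k$ by clipping its entries to $[-T^{\gamma/4},T^{\gamma/4}]$.
\end{description}
\end{algorithm}

Next, permute the units uniformly at random, independently of the data, and cut the list into $\lfloor N/q\rfloor$ \emph{groups} of size $q$. The remaining units are not used. For a subset $P$ of a group, let $\TP$ be the set of periods in which exactly the members of $P$ are observed within that group. We call $P\times\TP$ a \emph{tile}. Each tile is a balanced panel, and it is known before the errors of period $t$ are drawn whether $t\in\TP$. A subscript $U$ selects the rows that belong to a set $U$ of units.

\begin{algorithm}[Self-balancing instruments]\label{alg2}
Given $b\in\mathbb R^K$ and $R$, let $u_{it}=y_{it}-x_{it}'b$. In each tile, go through the periods $t\in\TP$ in order.
\begin{description}
\item[Step 1 (training).] After each period, search for disjoint sets $J_1,J_2,J_3\subset P$ of $R$ units each such that
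\[
\min\{\smin(S_{J_1}),\smin(S_{J_2})\}\ge\eps^3,\qquad\text{where}\quad
S_U=\frac1T\sum_{s\in\TP,\,s\le t}u_{Us}u_{J_3s}' .
\]
Training ends as soon as such sets exist. Fix the first triple in lexicographic order, call its units \emph{pilots}, and let $Q$ be the rest of $P$. Set
\[
\hat\kappa=S_QS_{J_1}^{-1},\qquad \hat H=\eps^4S_{J_1}S_{J_2}^{-1},
\]
and let $\Pi$ be the projection onto the orthogonal complement of the columns of $\hat\kappa$.
\item[Step 2 (balancing).] The later periods of the tile are \emph{active}. Separately for each regressor, initialize a $|Q|\times R$ matrix $B=0$. In each active period, compute
\[
a_t=\Pi\bar x_{Qt}-B\hat Hu_{J_2t},\qquad z_{Qt}=(1-\nr B^2)_+\,a_t,
\]
and then replace $B$ by $B+\eta\, z_{Qt}u_{J_1t}'$.
\end{description}
Set all other $z_{it}$ to zero and return the instruments $Z(b)$.
\end{algorithm}

The matrix $B/\eta$ is the running cross product of the instruments with $u_{J_1t}$, a noisy proxy for the factors. The second proxy $u_{J_2t}$ has independent noise and steers this cross product back to zero. The multiplier $(1-\nr B^2)_+$ keeps $\nr B<1$ at all dates, so it does not matter when the tile stops being observed. Since $\hat\kappa$ has an error of order $T^{-1/2}$ at $b=\beta$, each tile contributes a bias of about $T^{-1/2}/\eta$ to the moment condition. There are roughly $N$ tiles. The total is small relative to $\sqrt{NT}$ when $N\ll\eta^2T^2$, which explains the exponent in \eqref{range}.

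\subsection{Inference}

The last algorithm updates $b$ a fixed number of times. Rounding to a grid is Le Cam's device for treating a preliminary estimate as nonrandom (van der Vaart 1998, Section 5.7).

\begin{algorithm}[Inference on $\beta$]\label{alg3}
Let $h_j=\max\{T^{-(j+1)\gamma/4},\,T^{\gamma/4}(NT)^{-1/2}\}$.
\begin{description}
\item[Step 1.] Run Algorithm \ref{alg1}, set $\beta^{(0)}=\beta(\dot X)$, and draw the groups.
\item[Step 2.] For $j=1,\dots,\lceil6/\gamma\rceil$, let $b_j$ be a point of $h_j\mathbb Z^K$ nearest to $\beta^{(j-1)}$, and set $\beta^{(j)}=\beta(Z(b_j))$.
\item[Step 3.] Let $\tilde\beta$ and $z_{it}$ be the last estimate and the last instruments. For each group $g$, set $\hat s_{gt}=\sum_{i\in g}z_{it}(y_{it}-x_{it}'\tilde\beta)$. Return $\tilde\beta$ and
\[
\widehat W=\frac1{NT}\sum_{i,t}z_{it}x_{it}',\qquad
\widehat\Omega=\frac1{NT}\sum_{g,t}\hat s_{gt}\hat s_{gt}' .
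\]
\end{description}
\end{algorithm}

By Theorem \ref{main}, Wald tests based on the covariance matrix $\widehat W^{-1}\widehat\Omega\,(\widehat W')^{-1}/(NT)$ have the correct asymptotic size. The procedure runs in polynomial time and involves no nonconvex optimization.

\section{Estimating the Number of Factors}

The training step also reveals $R$. Let $\widehat R$ be the largest integer $R'\le q/3$ for which at least one tile completes its training when Algorithm \ref{alg2} is run with $b_1$ and $R'$. If there is none, set $\widehat R=1$.

\begin{proposition}\label{rank}
Under the conditions of Theorem \ref{main}, $\widehat R=R$ wpa1. Hence Theorem \ref{main} remains true when $\widehat R$ is used in place of $R$.
\end{proposition}

\section{Limits to Inference}

Consider the following benchmark. We have $K=R=1$ and $f_t=1$. The loadings are iid uniform on $[1,2]$, and the errors are iid standard normal. The regressor is $x_{it}=a_{it}+w_{it}$, where the paths of $(a_{it},w_{it})$ are iid across units and fully observed. Loadings, errors, and regressors are mutually independent.

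A \emph{dropout rule} gives the probability that a unit observed up to period $t-1$ is also observed in period $t$. It is a function of the unit's loading, regressor paths, and past outcomes. Units drop out independently and never return, so Assumptions \ref{a1} and \ref{a2} hold. Let $\mathrm{TV}=\E\sum_{t=1}^T|a_{it}-a_{i,t-1}|$, with $a_{i0}=0$.

\begin{theorem}\label{lower}
For every $b\in\mathbb R$ there are dropout rules $\rho_0$ and $\rho_1$ such that
\[
y_{it}=b\,x_{it}+\lambda_i+e_{it}\ \text{ with rule }\rho_1
\qquad\text{and}\qquad
y_{it}=b\,w_{it}+\lambda_i+e_{it}\ \text{ with rule }\rho_0
\]
generate the same distribution of the observed data, for every $N$. In both models, a unit drops out with probability at most $2|b|\sqrt T\,\mathrm{TV}$.
\end{theorem}

Dropout can thus imitate the effect of $a_{it}$ exactly. In the next result, $\xi_{it}$ and $\xi_i$ are independent symmetric random signs.

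\begin{corollary}\label{cor}
\begin{itemize}
\item[i)] If $x_{it}=\xi_{it}$, the slopes $0$ and $T^{-3/2}/4$ are observationally equivalent under two dropout rules that retain each unit with probability at least $1/2$. Consequently, unless $N=o(T^2)$, no estimator is asymptotically centered normal at rate $\sqrt{NT}$ under all processes that satisfy Assumptions \ref{a1}--\ref{a3}.
\item[ii)] If $x_{it}=\xi_i\,t/T$, the same equivalence holds for the slopes $0$ and $T^{-1/2}/4$.
\item[iii)] Let $x_{it}=\xi_i\,t/T+\xi_{it}$, and let \eqref{range} hold. Consider the processes with this regressor that satisfy Assumptions \ref{a1}--\ref{a3} with $W=\Omega=1$. If $\sqrt{NT}(\hat\beta-\beta)\to\mathcal N(0,s^2)$ along every sequence of such processes, then $s^2\ge1$. The estimator $\tilde\beta$ attains this bound.
\end{itemize}
\end{corollary}

The regressor in ii) is not collinear with the loadings or with the factor. In a complete panel, least squares estimates its coefficient at rate $\sqrt{NT}$. Under predetermined attrition, no number of units improves on $\sqrt T$. Part iii) shows that such a component also adds no usable information when it is combined with high-rank variation.

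\section{Concluding Remarks}

Centered normal inference in IFE models does not require a model of attrition, or its independence from past shocks. Under our conditions on the factors and regressors, it is enough that attrition is predetermined and that $N$ lies between $T^{\epsilon}$ and $T^{2-\epsilon}$. It is impossible unless $N=o(T^2)$.

Three questions remain open. We have not closed the gap between $T^{2-\epsilon}$ and $o(T^2)$. Our bounds do not settle how much information rapidly fluctuating low-rank regressors carry. Finally, the tuning parameters were chosen for the proofs, and $q$ grows very slowly. We make no claim about finite-sample performance.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Alweiss, R., Y. P. Liu, and M. Sawhney. 2021. Discrepancy minimization via a self-balancing walk. \emph{Proceedings of STOC}.

Arellano, M., and O. Bover. 1995. Another look at the instrumental variable estimation of error-components models. \emph{Journal of Econometrics} 68.

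Armstrong, T. B., M. Weidner, and A. Zeleneev. 2025. Robust estimation and inference in panels with interactive fixed effects. arXiv:2210.06639.

Bai, J. 2009. Panel data models with interactive fixed effects. \emph{Econometrica} 77.

Bai, J., Y. Liao, and J. Yang. 2015. Unbalanced panel data models with interactive effects. In \emph{The Oxford Handbook of Panel Data}.

Chung, F. R. K., P. Erd\H{o}s, and J. Spencer. 1983. On the decomposition of graphs into complete bipartite subgraphs. In \emph{Studies in Pure Mathematics}. Birkh\"auser.

Czarnowske, D., and A. Stammann. 2020. Inference in unbalanced panel data models with interactive fixed effects. arXiv:2004.03414, revised version.

Czarnowske, D., and A. Stammann. 2026. Inference for fixed effects estimators when panels are unbalanced. arXiv:2607.10246.

Deshpande, Y., L. Mackey, V. Syrgkanis, and M. Taddy. 2018. Accurate inference for adaptive linear models. \emph{Proceedings of ICML}.

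Duan, C., J. Li, and D. Xia. 2024. Online policy learning and inference by matrix completion. arXiv:2404.17398.

Hall, P., and C. C. Heyde. 1980. \emph{Martingale Limit Theory and Its Application}. Academic Press.

Hausman, J. A., and D. A. Wise. 1979. Attrition bias in experimental and panel data: The Gary income maintenance experiment. \emph{Econometrica} 47.

Holtz-Eakin, D., W. Newey, and H. S. Rosen. 1988. Estimating vector autoregressions with panel data. \emph{Econometrica} 56.

Moon, H. R., and M. Weidner. 2015. Linear regression for panel with unknown number of factors as interactive fixed effects. \emph{Econometrica} 83.

Moon, H. R., and M. Weidner. 2017. Dynamic linear panel regression models with interactive fixed effects. \emph{Econometric Theory} 33.

Pesaran, M. H. 2006. Estimation and inference in large heterogeneous panels with a multifactor error structure. \emph{Econometrica} 74.

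Su, L., F. Wang, and Y. Wang. 2026. Estimation and inference for unbalanced panel data models with interactive fixed effects. Working paper version: SSRN 5177283 (2025).

Tropp, J. A. 2011. Freedman's inequality for matrix martingales. \emph{Electronic Communications in Probability} 16.

van der Vaart, A. W. 1998. \emph{Asymptotic Statistics}. Cambridge University Press.\par}

\appendix
\section{Appendix}

\subsection{Derivation of the Asymptotic Distribution}

The proof has five parts. Part 1 analyzes Algorithm \ref{alg1}, and Part 2 collects bounds for Algorithm \ref{alg2}. Part 3 shows that the instruments are nearly orthogonal to the factor structure. Part 4 shows that they are close to $V$. Part 5 proves Theorem \ref{main} and Proposition \ref{rank}.

We treat the instruments one at a time and drop the index $k$. Let $X=(\delta_{it}x_{it,k})$, $\Gamma=(\lambda_i'f_t)$, and $e=(e_{it})$, and let $\Lambda$ be the matrix with rows $\lambda_i'$. From now on, $v_{it}$ denotes an entry of $V$. In martingale arguments, the random permutation is included in $\F_0$.

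By the moment conditions and a union bound, the largest entries of $e$, $X$, and $V$ are $\preceq1$ in absolute value. The sums of their second and fourth powers are $O_P(NT)$. Moreover,
\begin{equation}\label{tune}
T^{2\gamma}\max(1,T/N)\le\ell\le\frac{2T^{1-2\gamma}}{\sqrt N},\qquad
\eta\le T^{-3\gamma},\qquad 2^q=o(\log T),\qquad \eps^{-1}\preceq1 .
\end{equation}
There are at most $2^qN/q\preceq N$ tiles.

\medskip\noindent\textit{Part 1. Residualization.}

\begin{lemma}\label{resid}
$\nr{\dot X}_2\preceq T^{-\gamma}\sqrt{NT}$, and $\nr{\dot X-V}^2+\nr{\bar X-V}^2\preceq T^{-\gamma}NT$.
\end{lemma}

\begin{proof}
The vector $\dot x_t$ is supported on the observed units and satisfies $x_t-\dot x_t=\nu D_tG_{t-1}\dot x_t$. With $\alpha_t=\nu\dot x_t'G_{t-1}\dot x_t$, this gives $\dot x_t'x_t=\nr{\dot x_t}^2+\alpha_t$. Hence $\nr{\dot x_t}\le\nr{x_t}$ and $\alpha_t\le\nr{x_t}^2/4$. Therefore
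\[
\nr{\dot X}_2^4\le\nr{G_T}^2=\frac2\nu\sum_t\alpha_t+\sum_t\nr{\dot x_t}^4\preceq\frac{NT}{\nu}+N^2T\le\frac{2(NT)^2}{\sqrt{\min(N,T)}} .
\]
Since $\min(N,T)\ge T^{8\gamma}$, the first claim follows.

Let $m_t$ and $v_t$ be the columns of $M$ and $V$. Then $\dot x_t-v_t=D_t(m_t-\nu G_{t-1}\dot x_t)$, so
\[
\nr{\dot x_t-v_t}^2=(\dot x_t-v_t)'m_t+\nu(v_t-\dot x_t)'G_{t-1}\dot x_t\le(\dot x_t-v_t)'m_t+\tfrac\nu4v_t'G_Tv_t .
\]
We have $\sum_tv_t'G_Tv_t=\nr{V'\dot X}^2\le\nr V_2^2\nr X^2$. Summing over $t$ gives
\[
\nr{\dot X-V}^2\le(\nr{\dot X}_2+\nr V_2)\nr M_*+\tfrac\nu4\nr V_2^2\nr X^2\preceq T^{-\gamma}NT .
\]
Wpa1 all entries of $V$ lie in the clipping interval, and then $\nr{\bar X-V}\le\nr{\dot X-V}$.
\end{proof}

\medskip\noindent\textit{Part 2. Training and balancing.} In Parts 2--4 we fix nonrandom sequences $h$ and $b$ with
\begin{equation}\label{hb}
(NT)^{-1/2}\le h\le T^{-\gamma/2},\qquad\max_k|b_k-\beta_k|\le h .
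\end{equation}
Put $Z=Z(b)$ and $\zeta=h+T^{-1/2}\le2T^{-\gamma/2}$. We abbreviate $u_{J_1t}$ by $u_{1t}$ and $\Lambda_{J_1}$ by $\Lambda_1$, and likewise for other variables and pilot sets.

Uniformly over tiles, distinct units $i,j\in P$, and time intervals $I$,
\begin{equation}\label{cross}
\Big|\sum_{t\in\TP\cap I}(u_{it}u_{jt}-\Gamma_{it}\Gamma_{jt})\Big|\preceq\sqrt{|I|}+h|I| .
\end{equation}
To see this, first let $b=\beta$. The summands are then $\mathbf 1\{t\in\TP\}(\Gamma_{it}e_{jt}+\Gamma_{jt}e_{it}+e_{it}e_{jt})$, which are martingale differences with bounded moments. By Burkholder's inequality (Hall and Heyde 1980, Theorem 2.10), their sum has $L^p$ norm at most $C_p\sqrt{|I|}$. A union bound over polynomially many sums gives \eqref{cross}. Replacing $\beta$ by $b$ changes each summand by $\preceq h$.

It follows that, uniformly over tiles, dates, and disjoint sets $U,J_3\subset P$,
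\begin{equation}\label{S}
\nr{S_U-\Lambda_U\Phi\Lambda_3'}\preceq\zeta,\qquad\text{where }\Phi=\frac1T\sum_{s\in\TP,\,s\le t}f_sf_s' .
\end{equation}
Since $\zeta$ is polynomially small, wpa1 every trained tile has $\smin(\Lambda_a\Phi\Lambda_3')\ge\eps^3/2$ and $\nr{S_{J_a}}\le C$ for $a=1,2$. Hence $\smin(\Lambda_a)\ge\eps^3/C$. Let $\kappa=\Lambda_Q\Lambda_1^{-1}$, with $\kappa=0$ if $\Lambda_1$ is singular. Apply \eqref{S} to $\hat\kappa-\kappa=(S_Q-\kappa S_{J_1})S_{J_1}^{-1}$ and to the analogous identity for $\hat H$. Uniformly over trained tiles, we obtain
\begin{equation}\label{kappa}
\nr{\hat\kappa-\kappa}+\nr{\hat H-\eps^4\Lambda_1\Lambda_2^{-1}}\preceq\zeta,\qquad\nr{\hat H}\le C\eps\ \text{ wpa1}.
\end{equation}

Let $B_t$ be the value of $B$ before period $t$, with $B_t=0$ during training. Put $s_t=1-\nr{B_t}^2$ and $\Delta_t=a_tu_{1t}'$. By induction, $\Pi B_t=B_t$ and $\Pi z_{Qt}=z_{Qt}$.

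\begin{lemma}\label{barrier}
Wpa1, $\nr B<1$ in all tiles at all dates. Uniformly over tiles, $\max_t\nr{\Delta_t}\preceq T^{\gamma/4}$ and
\[
\Big(-\sum_{t\text{ active}}\ip{B_t,\Delta_t}\Big)_+\preceq T^{1-\gamma}.
\]
\end{lemma}

\begin{proof}
By the clipping and \eqref{kappa}, there is a random variable $\bar\Delta\preceq T^{\gamma/4}$ such that $\nr{\Delta_t}\le\bar\Delta$ whenever $\nr{B_t}\le1$. We work on the event $\eta\bar\Delta\le1/8$, which holds wpa1. If $s_t>0$, the update changes $s_t$ to $s_t(1-\theta_t)$, where
\[
\theta_t=2\eta\ip{B_t,\Delta_t}+\eta^2s_t\nr{\Delta_t}^2,\qquad|\theta_t|\le3\eta\bar\Delta<1/2 .
\]
So $s_t$ stays positive. It starts at one and never exceeds one. Thus $0\ge\sum_t\log(1-\theta_t)\ge-\sum_t\theta_t-\sum_t\theta_t^2$. Rearranging gives $-\sum_t\ip{B_t,\Delta_t}\le5\eta T\bar\Delta^2\preceq T^{1-\gamma}$.
\end{proof}

The control term is small in total. By \eqref{kappa} and Lemma \ref{barrier},
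\begin{equation}\label{control}
\sum_P\sum_{t\text{ active}}\nr{B_t\hat Hu_{2t}}^2=O_P(\eps^2NT),\qquad\text{and hence}\qquad\nr Z^2=O_P(NT).
\end{equation}

To handle sums involving errors, split each period into two stages. The first reveals the errors of the $J_2$-pilots of the tiles that are active in this period; this set of units is $\F_{t-1}$-measurable. The second reveals all other errors. Call a matrix $A$ \emph{admissible} if each $A_{it}$ is known before the stage that reveals $e_{it}$. The matrices $\dot X$, $V$, and $Z$ are admissible.

\begin{lemma}\label{mart}
If $A$ is admissible and $\nr A^2=O_P(\alpha_T)$ for nonrandom $\alpha_T$, then $\ip{A,e}^2$ and $\sum_{g,t}(\sum_{i\in g}A_{it}e_{it})^2$ are $O_P(\alpha_T)$. The same holds with $o_P$ throughout.
\end{lemma}

\begin{proof}
Fix $L>0$. Set the entries of $A$ to zero from the first stage at which their cumulative sum of squares would exceed $L\alpha_T$. The new matrix is admissible, and it equals $A$ when $\nr A^2\le L\alpha_T$. Its terms $A_{it}e_{it}$ are uncorrelated by Assumption \ref{a1} iii). Both quantities therefore have expectation at most $CL\alpha_T$ for the new matrix. Markov's inequality gives both claims.
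\end{proof}

\medskip\noindent\textit{Part 3. Orthogonality to the factor structure.}

\begin{lemma}\label{center}
$|\ip{Z,\Gamma}|\preceq T^{-\gamma/2}h\,NT$.
\end{lemma}

\begin{proof}
Since $z_{Qt}'\hat\kappa=0$, wpa1 every active period satisfies
\begin{equation}\label{key}
z_{Qt}'\Lambda_Qf_t=z_{Qt}'(\kappa-\hat\kappa)\Lambda_1f_t=z_{Qt}'(\kappa-\hat\kappa)\{u_{1t}-e_{1t}-x_{1t}(\beta-b)\},
\end{equation}
where $x_{1t}$ is the $R\times K$ matrix of regressors of $J_1$. We sum the three terms over periods and tiles.

In each tile, the first term sums to $\ip{\kappa-\hat\kappa,B_{\rm end}}/\eta$, where $B_{\rm end}$ is the final value of $B$. By \eqref{kappa} and Lemma \ref{barrier}, the total is $\preceq N\zeta/\eta$. The second term sums to $\ip{A,e}$ for an admissible $A$ with $\nr A^2\preceq\zeta^2NT$. By Lemma \ref{mart}, it is $\preceq\zeta\sqrt{NT}$. The third is $\preceq\zeta hNT$ by \eqref{control} and the Cauchy--Schwarz inequality. Thus
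\[
\frac{|\ip{Z,\Gamma}|}{NT}\preceq\frac{\zeta}{\eta T}+\frac{\zeta}{\sqrt{NT}}+\zeta h .
\]
By \eqref{tune}, $1/(\eta T)\le2T^{-\gamma}N^{-1/2}$, so the first term is at most $2T^{-\gamma}(h+(NT)^{-1/2})\le4T^{-\gamma}h$. Each of the other two is at most $2T^{-\gamma/2}h$.
\end{proof}

\medskip\noindent\textit{Part 4. Closeness to $V$.} The next lemma uses the random grouping. We index windows by $\omega$.

\begin{lemma}\label{group}
For $w_{jt}=u_{jt}$ and for $w_{jt}=v_{jt}$,
\[
\sum_P\sum_\omega\sum_{i,j\in P,\ i\ne j}\Big|\sum_{t\in\TP\cap\omega}v_{it}w_{jt}\Big|\preceq T^{-\gamma}NT .
\]
\end{lemma}

\begin{proof}
Index the terms by the group, the window, and the positions of $P$, $i$, and $j$ within the group. There are $\preceq NT/\ell$ terms. For one of them, condition on the data and on the $q-1$ group members other than $i$. Because $v_{it}=0$ when $\delta_{it}=0$, the inner sum equals $\sum_tv_{it}\psi_t$ for a vector $\psi$ that does not depend on $i$. It satisfies $\nr\psi^2\le\ell\max w_{jt}^2$. The unit $i$ is uniform on $N-q+1$ units, so the conditional mean of the absolute value is at most
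\[
\frac{\nr{V\psi}}{\sqrt{N-q+1}}\le\frac{\nr V_2\sqrt\ell\max|w_{jt}|}{\sqrt{N-q+1}}\preceq\ell\sqrt{\frac{N+T}{N\ell}}\le2\ell\,T^{-\gamma},
\]
by \eqref{tune}. Apply Markov's inequality conditionally on the data.
\end{proof}

Call a pair $(P,\omega)$ \emph{rich} if $\omega$ is regular and $|\TP\cap\omega|\ge\ell/\log T$. Let $B_\omega$ be the value of $B$ at the start of $\omega$, and let $\Phi_\omega=\sum_{t\in\TP\cap\omega}f_tf_t'$. Rich pairs have $\smin(\Phi_\omega)\ge\eps\ell$.

\begin{lemma}\label{small}
$\ell\sum_{(P,\omega)\text{ rich}}\nr{B_\omega}^2\preceq T^{-\gamma/2}NT$.
\end{lemma}

\begin{proof}
Fix a trained tile. Since $\Pi B_t=B_t$,
\begin{equation}\label{drift}
-\ip{B_t,\Delta_t}=\operatorname{tr}(B_t\hat Hu_{2t}u_{1t}'B_t')-\ip{B_t,\bar x_{Qt}u_{1t}'} .
\end{equation}
For $t\in\omega$, Lemma \ref{barrier} gives
\begin{equation}\label{slow}
\nr{B_t-B_\omega}\preceq\eta\ell\,T^{\gamma/4}=T^{-3\gamma/4}.
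\end{equation}
Replacing $B_t$ by $B_\omega$ therefore changes the right side of \eqref{drift} by $\preceq T^{-\gamma/2}$. If $B_\omega\ne0$, all periods in $\TP\cap\omega$ are active. By \eqref{cross} and \eqref{kappa},
\[
\Big\lVert\hat H\sum_{t\in\TP\cap\omega}u_{2t}u_{1t}'-\eps^4\Lambda_1\Phi_\omega\Lambda_1'\Big\rVert\preceq\sqrt\ell+\zeta\ell\le3\ell\,T^{-\gamma/2}.
\]
Now sum \eqref{drift} over the active periods and apply Lemma \ref{barrier}. This gives
\[
\eps^4\sum_\omega\operatorname{tr}(B_\omega\Lambda_1\Phi_\omega\Lambda_1'B_\omega')\le\sum_\omega\Big\lVert\sum_{t\in\TP\cap\omega}\bar x_{Qt}u_{1t}'\Big\rVert+r_P,
\qquad\max_P|r_P|\preceq T^{1-\gamma/2}.
\]
Sum over tiles. On the right, replacing $\bar X$ by $V$ costs at most $\nr{\bar X-V}(\sum_{i,t}u_{it}^2)^{1/2}\preceq T^{-\gamma/2}NT$, by Lemma \ref{resid}. Lemma \ref{group} bounds the remaining sum. On the left, all terms are nonnegative, and a rich pair contributes at least $\eps^{11}\ell\nr{B_\omega}^2/C$. Since $\eps^{-11}\preceq1$, the claim follows.
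\end{proof}

Call an observed cell $(i,t)$ \emph{good} if $t$ is active in its tile, $i\in Q$, and $\nr{B_t}\le2T^{-\gamma/8}$.

\begin{lemma}\label{count}
All but $o_P(NT)$ observed cells are good.
\end{lemma}

\begin{proof}
We discard five sets of cells.

(a) Units outside the groups and pilots account for at most $qT+3RNT/q$ cells.

(b) Irregular windows contain $o_P(NT)$ cells by Assumption \ref{a2} iii). The other pairs that are not rich contain at most $2^qNT/\log T=o(NT)$ cells.

(c) Call a tile \emph{sound} if $P$ contains three disjoint sets $U$ of size $R$ with $\smin(\Lambda_U)\ge\eps^{1/2}$. We show that unsound tiles contain $o_P(NT)$ cells. Let $c=q^{-1/2}$. By Assumption \ref{a2} ii), it suffices to consider periods with $\smin(N^{-1}\sum_i\delta_{it}\lambda_i\lambda_i')\ge c$. In such a period, for every unit vector $a$, at least $cN/C$ observed units have $(a'\lambda_i)^2\ge c/2$.

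Condition on the data and reveal the members of a group one at a time, filling three sets in turn. Accept a member if it is observed in this period and its loading has distance at least $\sqrt{c/2}$ from the span of the loadings in the current incomplete set. Each member is accepted with conditional probability at least $(cN/C-q)/N\ge c/(2C)$. Since $qc\to\infty$, all three sets are completed with probability tending to one, uniformly over groups and these periods. Each completed set has $|\det\Lambda_U|\ge(c/2)^{R/2}$. The loadings are bounded, so $\smin(\Lambda_U)\ge\eps^{1/2}$ for large $T$. Markov's inequality gives the claim.

(d) Consider a sound tile after $\lceil\eps^{1/2}T/\ell\rceil$ rich windows. Then $\smin(\Phi)\ge\eps^{3/2}$, and its three sets satisfy $\smin(\Lambda_a\Phi\Lambda_3')\ge\eps^{5/2}$ for $a=1,2$. By \eqref{S}, wpa1 training has ended by then in all such tiles. Rich pairs of sound tiles that include a training period therefore contain at most $2^qN(\eps^{1/2}T+\ell)=o(NT)$ cells wpa1.

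(e) By Lemma \ref{small}, rich pairs with $\nr{B_\omega}>T^{-\gamma/8}$ contain $\preceq T^{-\gamma/4}NT$ cells.

By \eqref{slow}, all remaining observed cells are good wpa1.
\end{proof}

\begin{lemma}\label{close}
$\nr{Z-V}^2=o_P(NT)$.
\end{lemma}

\begin{proof}
In an active period,
\[
z_{Qt}-v_{Qt}=s_t\Pi(\bar x_{Qt}-v_{Qt})-s_tB_t\hat Hu_{2t}-\nr{B_t}^2v_{Qt}-s_t(I-\Pi)v_{Qt}.
\]
In all other cells, $z_{it}-v_{it}=-v_{it}$. The first two terms have total sum of squares $o_P(NT)$, by Lemma \ref{resid} and \eqref{control}. By Lemma \ref{count}, the Cauchy--Schwarz inequality, and $\sum v_{it}^4=O_P(NT)$, the sum of $v_{it}^2$ over cells that are not good is $o_P(NT)$. This handles the third term and the cells without an instrument.

For the last term, $I-\Pi$ is a projection of rank at most $R$ that is constant within a tile. Hence
\[
\sum_{t\text{ active}}\nr{(I-\Pi)v_{Qt}}^2\le R\,\Big\lVert\sum_{t\in\TP}v_{Pt}v_{Pt}'\Big\rVert_2\le R\sum_{t\in\TP}\max_{i\in P}v_{it}^2+R\sum_{i,j\in P,\ i\ne j}\Big|\sum_{t\in\TP}v_{it}v_{jt}\Big| .
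\]
Summed over tiles, the off-diagonal part is $o_P(NT)$ by Lemma \ref{group}. The diagonal part is at most
\[
R\sum_{g,t}\Big(\sum_{i\in g}v_{it}^4\Big)^{1/2}\le R\,(NT/q)^{1/2}\Big(\sum_{i,t}v_{it}^4\Big)^{1/2}=O_P(NT/\sqrt q).\qedhere
\]
\end{proof}

\medskip\noindent\textit{Part 5. Conclusion.} We restore the regressor index. Since $|\ip{V_k,M_l}|\le\nr{V_k}_2\nr{M_l}_*=o_P(NT)$, we have $\ip{V_k,X_l}/(NT)\to W_{kl}$ in probability. By Lemmas \ref{resid} and \ref{close}, the same holds with $\dot X_k$ or $Z_k$ in place of $V_k$. Lemmas \ref{mart}, \ref{center}, and \ref{close} then give, for nonrandom $b$ satisfying \eqref{hb},
\begin{equation}\label{expand}
\beta(Z(b))-\beta=W^{-1}\frac1{NT}\sum_{i,t}v_{it}e_{it}+o_P\big((NT)^{-1/2}\big)+r,\qquad\nr r\preceq T^{-\gamma/2}h .
\end{equation}
The leading term is $O_P((NT)^{-1/2})$ by Lemma \ref{mart}.

The initial estimator satisfies $\nr{\beta^{(0)}-\beta}\preceq T^{-\gamma}$, because $|\ip{\dot X,\Gamma}|\le\nr{\dot X}_2\nr\Gamma_*\preceq T^{-\gamma}NT$ and $\ip{\dot X,e}=O_P(\sqrt{NT})$. Thus its error is $o_P(h_1)$.

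Suppose that $\beta^{(j-1)}-\beta=o_P(h_j)$. Then wpa1 $b_j$ is one of the at most $3^K$ nonrandom grid points that satisfy \eqref{hb} with $h=h_j$. All bounds above therefore hold at $b=b_j$. We have $h_{j+1}\ge T^{-\gamma/4}h_j$ and $h_{j+1}\ge T^{\gamma/4}(NT)^{-1/2}$, so \eqref{expand} gives $\beta^{(j)}-\beta=o_P(h_{j+1})$. In the last round, $h_j=T^{\gamma/4}(NT)^{-1/2}$ and $r=o_P((NT)^{-1/2})$. This proves the linear representation and $\widehat W\to W$.

Ordered first by $t$ and then by $i$, the terms $(NT)^{-1/2}v_{it}e_{it}$ are martingale differences. Their conditional variances sum to $\Omega+o_P(1)$, and their fourth moments sum to $O(1/(NT))$. The martingale central limit theorem (Hall and Heyde 1980, Corollary 3.1) gives the normal limit.

For $\widehat\Omega$, let $s_{gt}=\sum_{i\in g}v_{it}e_{it}$. Then
\[
\hat s_{gt}-s_{gt}=\sum_{i\in g}(z_{it}-v_{it})e_{it}+\sum_{i\in g}z_{it}\Gamma_{it}+\sum_{i\in g}z_{it}x_{it}'(\beta-\tilde\beta).
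\]
Each term has sum of squares $o_P(NT)$ over $(g,t)$. For the first, use Lemmas \ref{mart} and \ref{close}. For the second, use the first equality in \eqref{key}, together with \eqref{kappa} and \eqref{control}. For the third, use the rate of $\tilde\beta$.

The matrices $s_{gt}s_{gt}'-\sum_{i\in g}\sigma_{it}^2v_{it}v_{it}'$ have mean zero, are uncorrelated across $(g,t)$, and have second moments $O(q^4)$. The units outside the groups are negligible. Hence $(NT)^{-1}\sum_{g,t}s_{gt}s_{gt}'\to\Omega$, and so $\widehat\Omega\to\Omega$ in probability. This proves Theorem \ref{main}.

For Proposition \ref{rank}, note that \eqref{S} holds for sets of any size, and that $b_1$ does not depend on $R$. If $R'>R$, the $R'\times R'$ matrix $\Lambda_1\Phi\Lambda_3'$ is singular. Then $\smin(S_{J_1})\preceq\zeta$ uniformly, and wpa1 no tile completes its training. If $R'=R$, wpa1 some tile does, because otherwise $Z=0$, which contradicts Lemma \ref{close} and $W>0$. \qed

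\subsection{Derivation of the Lower Bounds}

\begin{proof}[Proof of Theorem \ref{lower}]
Units are independent, so we consider one unit and condition on its regressor paths. Subtracting $bw_t$ from the outcomes, we may assume $w_t=0$. Then $y_t=\mu_t+e_t$, where $\mu_t=\lambda$ in model 0 and $\mu_t=\lambda+ba_t$ in model 1. In both models, $\mu_0=\lambda$.

Let $d_t=b(a_t-a_{t-1})$, and let $\phi$ be the standard normal density. Starting from $g_0=\mathbf 1_{[1,2]}$, define
\[
k_t(\mu)=\min\{g_{t-1}(\mu),\,g_{t-1}(\mu-d_t)\},\qquad g_t(\mu)=k_t(\mu)\,\phi(y_t-\mu).
\]
The function $k_t$ depends on $y_1,\dots,y_{t-1}$. In each model, let a unit observed up to $t-1$ stay in period $t$ with probability $k_t(\mu_t)/g_{t-1}(\mu_{t-1})$, where $0/0=0$. This ratio is at most one, since $\mu_{t-1}=\mu_t$ in model 0 and $\mu_{t-1}=\mu_t-d_t$ in model 1. It defines the rules $\rho_0$ and $\rho_1$.

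By induction, in both models $g_t$ is the joint density of $(\mu_t,y_1,\dots,y_t)$ on the event that the unit is observed up to $t$. The density of the outcomes of a unit that first goes missing in period $t$ is therefore $\int(g_{t-1}-k_t)\,d\mu$ in both models. For a unit that never drops out, it is $\int g_T\,d\mu$. The observed distributions are equal.

Minima and products of log-concave functions are log-concave, so the upper level sets of $g_{t-1}$ are intervals. Shifting an interval by $d_t$ uncovers a length of at most $|d_t|$. Integrating over levels gives
\[
\int(g_{t-1}-k_t)\,d\mu\le|d_t|\sup_\mu g_{t-1}(\mu).
\]
Also, $g_t(\mu)\le\mathbf 1_{[1,2]}(\mu)\prod_{s\le t}\phi(y_s-\mu)$. Separating the sample mean from the deviations around it yields
\[
\int_{\mathbb R^t}\sup_{\mu\in[1,2]}\prod_{s\le t}\phi(y_s-\mu)\,dy=1+\sqrt{t/(2\pi)}\le2\sqrt T .
\]
The dropout probability is thus at most $2\sqrt T\sum_t|d_t|$. Take expectations over the regressors.
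\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For i) and ii), apply Theorem \ref{lower} with $a=x$ and $w=0$. We have $\mathrm{TV}=T$ in i) and $\mathrm{TV}=1$ in ii).

In i), Assumption \ref{a3} holds with $m=0$ and $v=x$ along any subsequence on which the expected share of observed cells converges. Indeed, Proposition \ref{suff} c) gives the spectral bound, and independence across units gives the limits $W=\Omega\ge1/2$. If $N/T^2\not\to0$, we can choose the subsequence so that $\sqrt{NT}\,T^{-3/2}$ is bounded away from zero. An estimator has the same distribution under both processes, so it cannot be asymptotically centered normal at both slopes.

For iii), take $a_{it}=\xi_it/T$, $w_{it}=\xi_{it}$, and $b=(NT)^{-1/2}$. Let $\mathbb P_1$ be the process with slope $b$ and rule $\rho_1$. Let $\mathbb P_0$ be the process with slope zero and rule $\rho_0$. By Theorem \ref{lower}, the data under $\mathbb P_1$ are distributed as if $y_{it}=bw_{it}+\lambda_i+e_{it}$ with rule $\rho_0$.

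The two data distributions thus result from applying the same rule to complete Gaussian arrays whose means differ by $bw$, where $\nr{bw}=1$. The dropout probability is $O(N^{-1/2})$ under $\mathbb P_1$. The same is true under $\mathbb P_0$, because the laws of a single unit differ by $O(b\sqrt T)$ in total variation. Both processes therefore satisfy the assumptions with $m=a$, $v=w$, and $W=\Omega=1$.

By the Neyman--Pearson lemma, the two error probabilities of any test of $\mathbb P_0$ against $\mathbb P_1$ sum to at least $2\Pr(\mathcal N(0,1)>1/2)$. For the test that rejects when $\hat\beta>b/2$, the sum converges to $2\Pr(\mathcal N(0,s^2)>1/2)$. Hence $s\ge1$. Theorem \ref{main} shows that $\tilde\beta$ attains $s=1$.
\end{proof}

\subsection{Sufficient Conditions}

\begin{proposition}\label{suff}
Let \eqref{range} and Assumptions \ref{a1} and \ref{a2} i) hold.
\begin{itemize}
\item[a)] If the $\lambda_i$ are iid from a fixed law with $\Pr(a'\lambda_i=0)=0$ for all $a\ne0$, then Assumption \ref{a2} ii) holds for every pattern.
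\item[b)] Suppose that $(f_t)$ is strongly mixing with summable coefficients, and that for some $\alpha>0$, $\Pr(|a'f_t|\le c)\le Cc^\alpha$ for all $t$, all $c>0$, and all unit vectors $a$. Then Assumption \ref{a2} iii) holds.
\item[c)] Let $\delta_{it}=d_{it}o_{it}$, where for each $i$ the sequence $(o_{it})_t$ is the indicator of a union of at most $L$ intervals. For every array $(w_{it})$ and every $(N,T)$,
\[
\nr{(\delta_{it}w_{it})}_2\le2L(1+\log_2T)\,\nr{(d_{it}w_{it})}_2 .
\]
\item[d)] Let $x_{it}=y_{i,t-1}$, with $|\beta|$ bounded away from one from below and with bounded $\F_0$-measurable initial values. Let $\delta_{it}$ be as in c), with $L$ fixed and $(d_{it})$ $\F_0$-measurable. Then Assumption \ref{a3} i) and the moment conditions of that assumption hold with $v_{it}=\sum_{j=1}^{t-1}\beta^{j-1}e_{i,t-j}$.
\end{itemize}
\end{proposition}

\begin{proof}
a) Fix $\epsilon>0$. By compactness of the sphere, there is $c>0$ with $\sup_{\nr a=1}\Pr(|a'\lambda_i|\le c)<\epsilon/4$. By the uniform law of large numbers over slabs, wpa1 no set $\{|a'\lambda|\le c\}$ contains more than $\epsilon N/2$ loadings. Every period with at least $\epsilon N$ observed units then has $\smin(N^{-1}\sum_i\delta_{it}\lambda_i\lambda_i')\ge\epsilon c^2/2$. The other periods contain at most $\epsilon NT$ observations.

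b) Let $c=(\log T)^{-2/\alpha}$, and take a $(c/C)$-net of the unit sphere, whose size is a power of $\log T$. For a net point $a$, the number of periods in a window with $|a'f_t|\le2c$ has mean $O(\ell/\log^2T)$ and variance $O(\ell)$. By Chebyshev's inequality and $\ell\ge T^{2\gamma}$, with probability tending to one all these counts are below $\ell/(2\log T)$. On this event, every set of at least $\ell/\log T$ periods has $\smin(\sum f_tf_t')\ge c^2\ell/(2\log T)\ge\eps\ell$. The expected share of irregular windows therefore tends to zero.

c) We use the standard dyadic decomposition. The indicator of an interval is the difference of the indicators of two initial segments. An initial segment is a disjoint union of dyadic intervals, with at most one of each length. Fix a length, and keep in each row of $(d_{it}w_{it})$ only its interval of that length. After the rows are permuted, the result is block diagonal, and its blocks are submatrices of $(d_{it}w_{it})$. Its spectral norm is thus at most $\nr{(d_{it}w_{it})}_2$. Sum over the lengths and the $2L$ segments.

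d) Here $m_{it}=\beta^{t-1}y_{i0}+\lambda_i'\sum_{j=1}^{t-1}\beta^{j-1}f_{t-j}$ is bounded and $M$ has rank at most $R+1$. So $\nr M_*\le C\sqrt{NT}$, and the moment conditions are immediate. By c), it remains to show that $\nr{(d_{it}e_{i,t-j})}_2\preceq\sqrt{N+T}$ uniformly in $j$.

We use Freedman's inequality for matrices (Tropp 2011, Corollary 1.3). Suppose an $N\times T$ martingale has increments of spectral norm at most $c$, and its row and column predictable variations have spectral norm at most $\sigma^2$. Then its spectral norm exceeds $z$ with probability at most $(N+T)\exp\{-z^2/(2\sigma^2+2cz/3)\}$. Truncate the errors at $T^{\epsilon}$ and recenter them conditionally. Wpa1 this changes each entry by less than any fixed negative power of $T$. Reveal the entries one at a time, so that $c=2T^{\epsilon}$ and $\sigma^2=C(N+T)$. A union bound over $j\le T$ completes the proof.
\end{proof}

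\end{document}
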